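\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathbf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Strichartz estimates under optimal curvature decay]{Lossless Strichartz estimates on non-trapping asymptotically hyperbolic manifolds under optimal curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
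We establish global Strichartz estimates, with no loss of derivatives, for the shifted wave equation on non-trapping manifolds whose sectional curvature tends to $-1$ at a rate $k(r)$ with $\int^\infty rk(r)\,dr<\infty$. We assume no conformal compactification and no bound on derivatives of the curvature, and we show that the integral condition cannot be weakened. The proof also covers Klein--Gordon equations, and ends of pinched negative curvature whose mean curvature converges at the same rate. Small data global existence follows for all powers up to the conformal one.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines how fast the curvature of a non-trapping manifold must approach $-1$ to guarantee the global Strichartz estimates of hyperbolic space for the shifted wave equation. At that rate we prove the estimates with sharp regularity.

\subsection{Background on Strichartz estimates}
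On $\mathbb H^n$, waves satisfy global $L^q_tL^p_z$ estimates well outside the Euclidean admissible range; see Tataru \cite{T1}, Anker--Pierfelice--Vallarino \cite{APV} and Anker--Pierfelice \cite{AP}. The regularity dictated by the usual Knapp and concentration examples is
\begin{equation}\label{s}
s(q,p)=\max\Big\{\frac{n+1}2\Big(\frac12-\frac1p\Big),\ n\Big(\frac12-\frac1p\Big)-\frac1q\Big\}.
\end{equation}
Sire, Sogge, Wang and Zhang \cite{SSWZ} obtained the estimates for all $q\ge2$, $p>2$ on non-trapping asymptotically hyperbolic manifolds with a smooth conformal compactification. Their result loses an $\epsilon$ at both high and low frequency. They later proved lossless estimates with the order of integration reversed \cite{SSWZ2}. Dai and Wang \cite{DW2} recently extended \cite{SSWZ} to positive mass, again for regularity strictly above \eqref{s}. Lossless estimates for the Schr\"odinger equation on asymptotically hyperbolic manifolds, some of them with trapping, are in \cite{B,BGH,HSTZ}.

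The papers \cite{SSWZ,SSWZ2,DW2} depend on the Chen--Hassell description of the spectral measure \cite{CH}. There the metric has a full expansion in powers of $e^{-r}$, where $r$ is the geodesic distance. For small, polynomially decaying perturbations of $\mathbb H^n$, Dai and Wang \cite{DW1} proved local energy estimates.

\subsection{The setting}
Let $(M,g)$ be smooth, complete and connected, of dimension $n\ge2$, with Laplacian $\Delta$. We make four assumptions.
\begin{itemize}
\item[(H1)] $M$ is the union of a compact domain $\Omega$ with boundary $Y$ and an end $[0,\infty)_r\times Y$ on which $g=dr^2+g_r$. The form $\mathrm{II}=\frac12\partial_rg_r$ is positive definite at $r=0$. On the end, the sectional curvature $\sec$ lies between two negative constants. We set $r=0$ on $\Omega$.
\item[(H2)] $|\Delta r-2\rho|\le k(r)$ on the end, where $\rho$ is a constant and $k$ is a bounded nonincreasing function with
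\begin{equation}\label{rate}
\int_0^\infty r\,k(r)\,dr<\infty .
\end{equation}
\item[(H3)] Every geodesic tends to infinity in both directions.
\item[(H4)] The operator $H=-\Delta-\rho^2$ satisfies $\|u\|_{L^2(\Omega')}^2\le C_{\Omega'}\la Hu,u\ra$ for every compact $\Omega'$ and all $u\in C_c^\infty(M)$.
\end{itemize}
Condition (H4) means that $H\ge0$ and that the cut-off resolvents $\chi(H+\epsilon)^{-1}\chi$ stay bounded as $\epsilon\downarrow0$. In the setting of \cite{SSWZ} it is their hypothesis that there is no eigenvalue and no resonance at the bottom of the spectrum.

The principal example is an end as in (H1) with
\begin{equation}\label{AH}
|\sec+1|\le k_0(r),\qquad k_0\text{ nonincreasing},\qquad\int_0^\infty rk_0(r)\,dr<\infty .
\end{equation}
The Riccati equation then gives $|\mathrm{II}-g_r|\lesssim e^{-r/2}+k_0(r/2)$, so (H2) holds with $\rho=\frac{n-1}2$. The manifolds of \cite{SSWZ} have $k_0=Ce^{-r}$, whereas \eqref{AH} allows $r^{-2}(\log r)^{-1-\epsilon}$. Since (H2) concerns only the mean curvature, it also holds for compactly supported perturbations of the other noncompact rank one symmetric spaces.

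\subsection{The main results about Strichartz estimates}
Fix a mass $m\ge0$ and put $P=\sqrt{H+m}$ and $H^s=(1-\Delta)^{-s/2}L^2$. The shifted wave equation is the case $m=0$ of
\begin{equation}\label{eq}
\partial_t^2u+P^2u=F,\qquad u(0)=u_0,\quad\partial_tu(0)=u_1 .
\end{equation}

\begin{theorem}[Homogeneous estimate]\label{main}
Assume (H1)--(H4). Let $2\le q\le\infty$, $2<p<\infty$ and $s=s(q,p)$. If $u$ solves \eqref{eq} with $F=0$, then
\begin{equation}\label{hom}
\|u\|_{L^q(\R;L^p(M))}\lesssim\|Pu_0\|_{H^{s-1}}+\|u_1\|_{H^{s-1}} .
\end{equation}
\end{theorem}

\begin{remark}
In the notation of \cite{SSWZ}, where the two indices measure high and low frequency, the data space for $m=0$ is $H^{s,1}\times H^{s-1,0}$. Theorem 1.1 of \cite{SSWZ} needs $H^{\mu,0}\times H^{\mu-1,-\epsilon}$ with $\mu>s$. That theorem follows from \eqref{hom}, the case $p=\infty$ by Sobolev embedding. For $m>0$, \eqref{hom} removes the loss from the homogeneous estimate of \cite{DW2}.
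\end{remark}

\begin{theorem}[Inhomogeneous estimate]\label{inh}
Assume (H1)--(H4). Let $(q,p,s)$ and $(\tilde q,\tilde p,\tilde s)$ be as in Theorem \ref{main}, with $(q,\tilde q)\ne(2,2)$. If $u$ solves \eqref{eq} with zero data, then
\[
\|u\|_{L^q(\R;L^p)}\lesssim\|(1-\Delta)^{(s+\tilde s-1)/2}F\|_{L^{\tilde q'}(\R;L^{\tilde p'})} .
\]
\end{theorem}

We do not treat the double endpoint $q=\tilde q=2$, which \cite{SSWZ} obtains with a loss in the conformally compact case. The next result shows that \eqref{rate} is the exact threshold for Theorem \ref{main}.

\begin{theorem}[Optimality of the rate]\label{sharp}
Let $n\ge2$, and let $k\ge0$ be bounded and nonincreasing with $\int_0^\infty rk\,dr=\infty$. There is a rotationally symmetric Cartan--Hadamard manifold with $|\sec+1|\le k(r)+e^{-r/4}$ that satisfies (H1), (H3) and (H4) with $\rho=\frac{n-1}2$, and on which
\begin{equation}\label{false}
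\|H^{-1/2}\sin(t\sqrt H)u_1\|_{L^2(\R;L^p)}\lesssim\|u_1\|_{H^\mu}
\end{equation}
fails for every $p$ and every $\mu$.
\end{theorem}

\subsection{Small data global existence}
Let $F_\ell\in C^1(\R)$ satisfy $|F_\ell(u)|+|uF_\ell'(u)|\lesssim|u|^\ell$.

\begin{theorem}\label{gwp}
Assume (H1)--(H4). Let $1<\ell\le1+\frac4{n-1}$ and $s=\frac{n+1}2(\frac12-\frac1{\ell+1})$. For small data in $H^s\times H^{s-1}$, problem \eqref{eq} with $F=F_\ell(u)$ has a global solution in $L^{\ell+1}(\R\times M)$.
\end{theorem}

For conformally compact metrics, small data global existence is due to \cite{SSWZ,DW2} below the conformal power, and to \cite{SSWZ2} at that power when $m=0$.

\subsection{The method}
We use no formula for the spectral measure. Instead, a monotonicity formula (Proposition \ref{tang}) shows that a wave spends a bounded time, in the $L^2$ sense, in each dyadic band of tangential frequencies. At frequency $\lambda$ only $O(\log\lambda)$ bands matter. It therefore suffices to prove lossless estimates on time intervals of length $\log\lambda$. To do this without derivatives of the curvature, we smooth the metric at a scale that depends on the elapsed time, and we get decay from a positive commutator along a single geodesic.

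Several ingredients come from earlier work. Logarithmic time intervals were used in a similar way by Burq--Guillarmou--Hassell \cite{BGH} and Huang--Sogge--Tao--Zhang \cite{HSTZ}. The radial flux argument goes back to Rellich and Kato; see Kumura \cite{Ku} for manifolds with ends. Defect measures are used as in Burq \cite{Bu}, wave packets as in Smith \cite{Sm} and Tataru \cite{T2}, and outgoing cutoffs as in Bouclet \cite{B}. The commutator argument is modelled on minimal velocity estimates \cite{HSS}.

\emph{Notation.} The letter $K$ stands for an arbitrarily large exponent, on which implicit constants may depend. The letters $c,C$ denote positive constants that change from line to line.

\emph{Organization.} Section 2 proves the $L^2$ estimates and Section 3 the dispersive estimate. Theorem \ref{main} is proved in Section 4, Theorems \ref{inh} and \ref{gwp} in Section 5, and Theorem \ref{sharp} in Section 6.

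\section{Spectral estimates}

\subsection{Geometry of the end}
By Riccati comparison there are $0<a<b$ such that $ag_r\le\mathrm{II}\le bg_r$ and $-b^2\le\sec\le-a^2$ on the end. In particular $\rho>0$. Let $Y_r=\{r\}\times Y$. The radial flow from $Y_{r-j}$ to $Y_r$ multiplies lengths by a factor in $[e^{aj},e^{bj}]$, and by (H2) it multiplies areas by a factor $\sim e^{2\rho j}$.

In this section $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(Y_r)$, a prime means $d/dr$, and $\nabla_Y$ and $L\ge0$ are the gradient and Laplacian of $Y_r$.

\begin{lemma}\label{geom}
The injectivity radius of $M$ tends to infinity with $r$. For $2<p_0\le\frac{2n}{n-1}$ there are $\sigma\in(0,1)$ and $c>0$ such that, uniformly in $r$,
\begin{equation}\label{sob}
\|\phi\|_{L^{p_0}(Y_r)}\lesssim\|\nabla_Y\phi\|+\|L^{\sigma/2}\phi\|+e^{-cr}\|\phi\| .
\end{equation}
\end{lemma}

\begin{proof}
Fix $l$, and suppose there is a geodesic loop of length at most $l$ very far out. Deform it by the $1$-Lipschitz maps $r\mapsto\min(r,\varrho)$, with $\varrho$ decreasing to $3l+1$. The end has no conjugate points, so each loop lifts through the exponential map at its base point. The last loop is very short, hence its lift is closed. By continuity all the lifts are closed. This is absurd, since a geodesic loop lifts to a segment.

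By the Gauss equation, $Y_r$ has bounded curvature. It has no short geodesic loops, as these would be short loops of bounded geodesic curvature in $M$. So $H^1(Y_r)\subset L^{p_0}(Y_r)$ uniformly in $r$ \cite{He}. Transporting this embedding from $Y_{r-j}$ gives, with $c=2\rho(\frac12-\frac1{p_0})$,
\[
\|\phi\|_{L^{p_0}(Y_r)}\lesssim e^{-cj}\big(\|\phi\|+e^{bj}\|\nabla_Y\phi\|\big),\qquad0\le j\le r .
\]
Use this with $j=0$ where $\sqrt L>1$, with the integer $j<\lfloor r\rfloor$ where $e^{-b(j+1)}<\sqrt L\le e^{-bj}$, and with $j=\lfloor r\rfloor$ on the rest of the spectrum. Summing gives \eqref{sob} for $\sigma<c/b$.
\end{proof}

\subsection{The local energy estimate}
Put $D=\partial_r+\rho$ and $\delta=\Delta r-2\rho$. Then
\begin{equation}\label{der}
\begin{split}
\la u,v\ra'&=\la Du,v\ra+\la u,Dv\ra+\la\delta u,v\ra,\\
(\|\nabla_Yu\|^2)'&\le2\Re\la Du,Lu\ra-(2a-k)\|\nabla_Yu\|^2 .
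\end{split}
\end{equation}
In particular, for $r\ge R$,
\begin{equation}\label{grow}
\|u(r)\|\lesssim\|u(R)\|+\int_R^r\|Du\| .
\end{equation}
For $\tau\ge0$, the equation $(H-\tau^2)u=F$ reads
\begin{equation}\label{ode}
D^2u=(L-\tau^2)u-\delta(D-\rho)u-F .
\end{equation}
Define $\cE=\|Du\|^2+\tau^2\|u\|^2+\|\nabla_Yu\|^2$ and $\cF=\cE-2\|\nabla_Yu\|^2$. From \eqref{der} and \eqref{ode},
\begin{equation}\label{flux}
\cF'\ge2a\|\nabla_Yu\|^2-\cR,\qquad\cR=2\|F\|\|Du\|+Ck\big(\cE+\|u\|\|Du\|\big).
\end{equation}
We also set
\begin{gather*}
\cN_R^2=\int_{r\le R}\big(|\nabla u|^2+(1+\tau^2)|u|^2\big),\qquad
\cN^2=\cN_1^2+\sup_{j\ge0}\int_j^{j+1}\cE+\int_0^\infty\|\nabla_Yu\|^2,\\
\|u\|_\tau^2=\|\sqrt Hu\|_{L^2(M)}^2+\tau^2\|u\|_{L^2(M)}^2,\qquad\cS=\|F\|_{L^2(M)}\|u\|_\tau .
\end{gather*}

\begin{proposition}\label{LE}
We have $\cN^2\lesssim\cS$, uniformly in $u\in C_c^\infty(M)$ and $\tau\ge0$.
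\end{proposition}

\begin{proof}
By \eqref{der},
\[
\int_{r\ge R}(|\nabla u|^2-\rho^2|u|^2)=\rho\|u(R)\|^2+\int_R^\infty\big(\|Du\|^2+\|\nabla_Yu\|^2+\rho\la\delta u,u\ra\big).
\]
For large $R$ the term with $\delta$ is absorbed, by \eqref{grow} and \eqref{rate}. With (H4) this gives, for every $R$,
\begin{equation}\label{coer}
\cN_R^2+\int_0^\infty\|Du\|^2\lesssim_R\|u\|_\tau^2 .
\end{equation}
Moreover $\|u(r)\|\lesssim(1+r)\cN$ by \eqref{grow}. Hence
\begin{equation}\label{err}
\int_R^\infty\cR\le C\cS+\eta(R)\cN^2,
\end{equation}
where $\eta$ is bounded and tends to $0$ at infinity. Integrating \eqref{flux} we find, for $r\ge R$,
\[
\cE(r)+2a\int_r^\infty\|\nabla_Yu\|^2\le2\|\nabla_Yu(r)\|^2+C\cS+\eta(R)\cN^2 .
\]
Average this over $[R,R+1]$, then over the later unit intervals, and separately over $[R,2R]$. For a fixed large $R_1$ and all $R\ge1$ we obtain
\begin{equation}\label{ext}
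\cN^2\lesssim\cN_{R_1}^2+\cS,\qquad\frac1R\int_R^{2R}\cE\lesssim\cS+\big(R^{-1}+\eta(R)\big)\cN^2 .
\end{equation}

Suppose now that $\cN=1$ and $\cS\to0$ along a sequence $(u_j,\tau_j)$, with $\tau_j\to\tau\in[0,\infty]$. Then $\cN_{R_1}\gtrsim1$, so $F_j\to0$ in $L^2(M)$ by \eqref{coer}.

\textbf{Case 1:} $\tau=\infty$. Put $h=1/\tau_j$ and $v_j=\tau_ju_j$. Locally in $L^2$, the functions $v_j$ and $h\nabla v_j$ are bounded and $(-h^2\Delta-1)v_j=o(h)$. A subsequence therefore has a defect measure $\nu$ on $S^*M$ that is invariant under the geodesic flow $\Phi_t$ \cite[Chapter 5]{Z}. It is nonzero, by $\cN_{R_1}\gtrsim1$ and Caccioppoli's inequality. By \eqref{ext}, the set $E_R=\{R<r<2R\}$ has measure $o(R)$.

Choose a compact set $E$ with $\nu(E)>0$. By (H3) and the convexity of $r$, every geodesic spends at most a fixed time $T_E$ in $E$. For large $R$, a geodesic through $E$ spends time at least $R$ in $E_R$. This gives the contradiction
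\[
R\,\nu(E)\le\int\nu(E\cap\Phi_{-t}E_R)\,dt=\int\nu(\Phi_tE\cap E_R)\,dt\le T_E\,\nu(E_R).
\]

If $\tau<\infty$, a subsequence converges in $H^1_{\rm loc}$ to a smooth solution of $Hu=\tau^2u$. It satisfies $\cN\le1$, $\cN_{R_1}>0$ and, by \eqref{ext}, $\liminf_{r\to\infty}\cE=0$.

\textbf{Case 2:} $0<\tau<\infty$. For large $r$, \eqref{flux} gives $\cF'+Ck\cF\ge a\|\nabla_Yu\|^2\ge-a\cF$. So $e^{C\int_0^rk}\cF$ increases to $0$ and is $O(e^{-ar})$. It follows that $\cE\le2\|\nabla_Yu\|^2$ and $\int_r^\infty\cE\lesssim e^{-ar}$.

For $\kappa\ge1$ let $v=r^\kappa u$. Define $\cE_\kappa,\cF_\kappa$ like $\cE,\cF$, with $v$ in place of $u$ and $\tau^2+\kappa(\kappa+1)r^{-2}$ in place of $\tau^2$. Then \eqref{der} and \eqref{ode} give
\[
r^{-2}(r^3\cF_\kappa)'\ge(4\kappa+3)\|Dv\|^2+\Big(3\tau^2+\frac{\kappa(\kappa+1)}{r^2}\Big)\|v\|^2+(2ar-3)\|\nabla_Yv\|^2-Crk\,\cE_\kappa ,
\]
with $C$ independent of $\kappa$. Since $rk\to0$, the right side is nonnegative beyond a radius independent of $\kappa$. By the exponential decay, $\cF_\kappa\le0$ there, so $\kappa\|u\|\le r\|\nabla_Yu\|$. Letting $\kappa\to\infty$ shows that $u$ has compact support. Unique continuation gives $u=0$, a contradiction.

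\textbf{Case 3:} $\tau=0$. The function $y=\|u\|$ is positive for $r\ge R_1$, since otherwise a truncation of $u$ would violate (H4). Let $w=\Re\la Du,u\ra/y$, so that $|w|\le\|Du\|$. We have $(yw)'=\cE+\rho\la\delta u,u\ra$, and therefore
\[
y'=w+O(k)y,\qquad w'\ge-Ck(y+|w|).
\]
As $\liminf|w|=0$, two integrations give, for $r\ge R\ge R_1$,
\[
y(r)\le y(R)+C\int_R^\infty\min(r,x)\,k(x)\,(y+|w|)(x)\,dx .
\]
Here $\int xk|w|\,dx<\infty$ and $y\lesssim1+r$. Also $\min(r,x)(1+\epsilon x)\le x(1+\epsilon r)$. Taking $R$ large, we conclude that $\sup_{r\ge R}y(r)/(1+\epsilon r)$ is bounded independently of $\epsilon>0$. Thus $y$ is bounded. For a cutoff $\chi_R=\chi(r/R)$ this gives
\[
\|\sqrt H(\chi_Ru)\|_{L^2(M)}^2=\int_M|\nabla\chi_R|^2|u|^2\lesssim R^{-1}.
\]
By (H4), $u=0$, again a contradiction.
\end{proof}

\subsection{Tangential frequencies}
For $\mu>0$, the operator $G_\mu=\mu L^{1/2}(\mu^2+L)^{-1}$ controls the band $\sqrt L\sim\mu$.

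\begin{proposition}\label{tang}
Let $0<\sigma<1$. Uniformly in $u\in C_c^\infty(M)$, $\tau\ge0$ and $\mu>0$,
\begin{equation}\label{band}
\int_1^\infty\big(\|G_\mu Du\|^2+\tau^2\|G_\mu u\|^2\big)\,dr\lesssim\cS,\qquad\int_0^\infty\|L^{\sigma/2}u\|^2\,dr\lesssim\cS .
\end{equation}
\end{proposition}

\begin{proof}
Let $E_\mu=L(\mu^2+L)^{-1}$ and
\[
e_\mu(\phi)=\la E_\mu\phi,\phi\ra=\min_\psi\big(\|\phi-\psi\|^2+\mu^{-2}\|\nabla_Y\psi\|^2\big).
\]
The minimizer is $\psi=(1-E_\mu)\phi$. Extend it from one level set by $D\psi=0$. The resulting function of $r$ touches $e_\mu(\phi)$ from above, so the two derivatives agree at that level. By \eqref{der},
\begin{equation}\label{env}
e_\mu(\phi)'\le2\Re\la D\phi,E_\mu\phi\ra-2a\|G_\mu\phi\|^2+k\,e_\mu(\phi).
\end{equation}
Note that no tangential derivative of $\delta$ or $\mathrm{II}$ appears. Now consider
\[
\mathcal G=\|Du\|^2+\tau^2\|u\|^2-e_\mu(Du)-(\tau^2+\mu^2)e_\mu(u).
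\]
Since $\mu^2e_\mu(u)\le\|\nabla_Yu\|^2$, we have $|\mathcal G|\le\cE$. Differentiate using \eqref{ode} and \eqref{env}. The principal terms cancel, because $(1-E_\mu)(L-\tau^2)+\tau^2=(\tau^2+\mu^2)E_\mu$. We are left with
\[
\mathcal G'\ge2a\big(\|G_\mu Du\|^2+(\tau^2+\mu^2)\|G_\mu u\|^2\big)-C\cR .
\]
Integrate from $r$ to $\infty$ and average over $r\in[0,1]$. By \eqref{err} and Proposition \ref{LE}, this proves the first estimate.

For the second, let $\Theta$ and $\Xi$ be the integrals of $E_\mu$ and $G_\mu^2$ against $\mu^{2\sigma-1}d\mu$ over $(0,1)$. As functions of $L$, they satisfy $\Theta\sim\min(L^\sigma,1)$ and $\Xi\sim\min(L^\sigma,L^{-1})$. Hence $\Theta+\Theta^2/\Xi\lesssim\Xi+L$. By \eqref{env} and Cauchy--Schwarz, for $r$ beyond a fixed $R$,
\[
\la\Theta u,u\ra'\le-a\la\Xi u,u\ra+C\la\Xi Du,Du\ra+C\|\nabla_Yu\|^2 .
\]
The last two terms have integral $O(\cS)$, and $\|u(r)\|^2\lesssim\cS$ for $r\le R$. Since $L^\sigma\lesssim\Xi+L$, integration finishes the proof.
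\end{proof}

\subsection{Space-time consequences}
Fix $p_0\le p$ as in Lemma \ref{geom}, and set
\[
\|u\|_X^2=\|u\|_{L^2(\Omega)}^2+\int_0^\infty\|u\|_{L^{p_0}(Y_r)}^2\,dr .
\]

\begin{corollary}\label{smooth}
Let $u=e^{\pm itP}f$. Then $\|u\|_{L^2(\R;X)}\lesssim\|Pf\|_{L^2}$. If $f$ has $P$-spectrum in $[\lambda/2,4\lambda]$ with $\lambda$ large, then $\|u\|_{L^2(\R\times\Omega')}\lesssim\|f\|_{L^2}$ for compact $\Omega'$. Moreover, for such $f$ and each $K$ we can write $u=u^\sharp+u^\flat$ with
\begin{equation}\label{split}
\|u^\sharp\|_{L^2(\R\times M)}\lesssim(\log\lambda)^{1/2}\|f\|_{L^2},\qquad\|u^\flat\|_{L^2(\R;X)}\lesssim\lambda^{-K}\|f\|_{L^2}.
\end{equation}
\end{corollary}

\begin{proof}
Kato's theorem \cite{Ka} states that, for a bounded operator $B$ into a Hilbert space,
\[
\int_\R\|Be^{itP}f\|^2dt\le2\pi\|f\|_{L^2}^2\,\sup_I|I|^{-1}\|B1_I(P)\|^2 .
\]
Short intervals $I$ suffice, since $B1_I(P)B^*$ is additive in $I$. The two propositions extend by density to the domain of $H$. If $v$ has $P$-spectrum in $I=[\omega,\omega+\epsilon]$, with $\epsilon\le\omega$, and $\tau^2=\omega^2-m$, then $\cS\lesssim|I|\,\|Pv\|_{L^2}^2$. Apply Kato's theorem to $BP^{-1}$, restricted to a compact spectral interval in $(0,\infty)$. We see that a bound $\|Bv\|^2\lesssim\cS$, for the relevant $\tau$, implies $\int\|Bu\|^2dt\lesssim\|Pf\|_{L^2}^2$. Together with \eqref{sob}, this gives the first two assertions.

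For the third, take $J$ large and let $v^\flat=1_{\{r\ge J\log\lambda\}}1_{[0,\lambda^{-J}]}(\sqrt L)v$. The remainder $v^\sharp$ consists of $O(\log\lambda)$ unit shells, $O(\log\lambda)$ dyadic bands, and the part where $\sqrt L\ge\lambda$. Hence $\lambda^2\|v^\sharp\|_{L^2(M)}^2\lesssim\cS\log\lambda$ for $\tau\sim\lambda$. By \eqref{sob} and \eqref{band},
\[
\|v^\flat\|_X^2\lesssim\lambda^{-cJ}\int_0^\infty\big(\|L^{\sigma/4}v\|^2+e^{-cr}\|v\|^2\big)dr\lesssim\lambda^{-cJ}\cS .
\]
These two bounds give \eqref{split}.
\end{proof}

\section{The microlocalized dispersive estimate}

\subsection{Smoothing and microlocalization}
Let $h$ be small, $1\ll T\le c_0\log(1/h)$ and $N=T^2$. The small constant $c_0$ is fixed in Lemma \ref{coef}. Let $\tilde g$ be the Ricci flow of $g$ at time $hN^{-2}$. Shi \cite{Sh} showed that the flow of a complete metric of bounded curvature exists for a short time, with $|\nabla^j\mathrm{Rm}|\lesssim_jt^{-j/2}$. Thus
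\begin{equation}\label{ricci}
|\tilde g-g|\lesssim hN^{-2},\qquad|\tilde\nabla-\nabla|\lesssim h^{1/2},\qquad|\tilde\nabla^j\widetilde{\mathrm{Rm}}|\lesssim_j(Nh^{-1/2})^j .
\end{equation}

The curvature of $\tilde g$ is at most $-a^2/2$ on $\{r\ge1\}$; compare \cite{Kap}. Indeed, along the flow $(\partial_t-\Delta)\mathrm{Rm}=O(1)$. So the largest sectional curvature at a point is a bounded viscosity subsolution of $(\partial_t-\Delta)f=C$. Compare it with $-a^2+C_1\theta+C_2t+\epsilon(1-\theta)r$, where the cutoff $\theta$ equals $1$ near $\Omega$ and $0$ for $r\ge1$, and let $\epsilon\to0$. The loop argument of Lemma \ref{geom} then applies uniformly to the metrics $\tilde g$.

Fix a real radial $\chi\in C_c^\infty(\{|v|<1\})$ with $\int_{\R^n}\chi^2=1$. For $Z=(z,\zeta)\in TM$, define $W$ and the wave packets $\phi_Z$ by
\[
Wf(Z)=\la f,\phi_Z\ra=h^{-n/4}\int_{T_zM}e^{-i\la\zeta,v\ra/h}\chi(h^{-1/2}v)f(\exp_zv)\,dv .
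\]
Give $TM$ the measure $dZ=(2\pi h)^{-n}dz\,d\zeta$. By the theorems of Plancherel and Liouville, $W^*W=1$.

Choose real cutoffs $\beta,\beta_1,\alpha$ supported in $(\frac12,4)$, $(\frac14,6)$, $(\frac18,8)$ and equal to $1$ on $[1,2]$, $[\frac12,4]$, $[\frac14,6]$ respectively. Let $\vartheta$ be smooth, with $\vartheta(x)+\vartheta(-x)=1$ and $\vartheta(x)=0$ for $x\le-\frac14$. For a large constant $R_0$, put
\[
\alpha_0=1_{\{r<R_0\}}\alpha(|\zeta|),\qquad\alpha_\pm=1_{\{r\ge R_0\}}\alpha(|\zeta|)\,\vartheta\big(\pm dr(\zeta)/|\zeta|\big),\qquad Q_\bullet=W^*\alpha_\bullet W .
\]
The operators $\tilde Q_\bullet$ are formed with the same symbols and the transform of $\tilde g$. Functions of $\tilde P$ are defined on the positive spectrum of $\tilde P^2=-\tilde\Delta-\rho^2+m$.

\begin{proposition}\label{disp}
For $T-1\le|t|\le T+1$,
\[
\|\tilde Q_\pm e^{it\tilde P}\beta^2(h\tilde P)\tilde Q_\pm\|_{L^1\to L^\infty}\lesssim h^{-(n+1)/2}T^{-K}.
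\]
\end{proposition}

For the rest of this section the metric is $\tilde g$, and we omit the tildes. We first study the Schr\"odinger group $S(t)=e^{ith\Delta/2}$.

\subsection{Propagation of wave packets}
Let $\dd$ be $h^{-1/2}$ times the Sasaki distance on $TM$. Since the curvature is bounded, the geodesic flow $\Phi_t$ has Lipschitz constant $e^{C|t|}$ on vectors of bounded length.

\begin{lemma}\label{prop}
Let $0\le t\le1$ and $N^{n+7}\le R\le h^{-1/10}$. If $E\subset\{|\zeta|\le20\}$ and $\dd(E',\Phi_tE)\ge R$, then $\|1_{E'}WS(t)W^*1_E\|\lesssim R^{-K}$.
\end{lemma}

\begin{proof}
Use normal coordinates at $z$ for the metric $\hat g=h^{-1}\tilde g$, on a ball of radius $10$. By \eqref{ricci}, the $j$-th derivatives of its curvature are $O(hN^j)$. The Jacobi and geodesic equations give
\begin{equation}\label{chart}
\hat g=I+O_{C^j}(hN^j),\qquad\exp_x^{-1}y=y-x+O_{C^j}(hN^{j+1}),
\end{equation}
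the latter jointly in $(x,y)$. For $|\zeta|\le30$ let
\[
\psi_Z=\big(\partial_t-\tfrac{ih}2\Delta\big)\big(e^{it|\zeta|^2/2h}\phi_{\Phi_tZ}\big)\big|_{t=0}.
\]
In these coordinates $h\Delta=\Delta_{\hat g}$, and the centre of the packet moves with velocity $h^{-1/2}\zeta$. In the flat case the terms of size $h^{-1}$ and $h^{-1/2}$ cancel. So \eqref{chart} shows that $\psi_Z=h^{-n/4}e^{i\zeta\cdot y/\sqrt h}b_Z(y)$, where $b_Z$ is supported in the unit ball and $\|b_Z\|_{C^j}\lesssim N^{j+2}$. Integration by parts gives
\begin{equation}\label{gram}
|W\phi_Z(Z')|+|W\psi_Z(Z')|\lesssim N^2\big(1+\dd(Z,Z')/N\big)^{-K}\,1_{\{d(z,z')\le2\sqrt h\}} .
\end{equation}

Let $\mathcal T(t)$ be the unitary operator of transport along $\Phi_t$, times $e^{it|\zeta|^2/2h}$. Let $\mathcal K$ have kernel $W\psi_Z(Z')$. On functions supported in $\{|\zeta|\le30\}$, Duhamel's formula reads
\begin{equation}\label{duh}
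S(t)W^*=W^*\mathcal T(t)-\int_0^tS(t-t')W^*\mathcal K\,\mathcal T(t')\,dt' .
\end{equation}
Write $R=\Lambda^{n+7}$, so that $\Lambda\ge N$. We may assume $\Lambda$ is large in terms of $K$. By Schur's test, $\|\mathcal K\|\lesssim\Lambda^{n+2}$. Up to errors $O(\Lambda^{-K})$, we may also restrict the kernels of $\mathcal K$ and $WW^*$ to $\dd\le\Lambda^2$.

For $t\le\Lambda^{-n-3}$, iterate \eqref{duh} $K$ times. The remainder is $O(\Lambda^{-K})$. So, up to an error of that size, $WS(t)W^*$ maps functions supported in $E$ to functions supported within $\Lambda^3$ of $\Phi_tE$. The operators $WS(t)W^*$ are contractions and obey the group law, so errors add under composition. After $O(\Lambda^{n+3})$ steps the displacement is $O(\Lambda^{n+6})$, which is less than $R$, and the error is $O(\Lambda^{n+3-K})$.
\end{proof}

From now on $T/10\le t\le10T$ and $N^{n+8}\le R\le h^{-1/10}$. An \emph{$R$-chain} from $Z$ to $Z'$ is a sequence $Z=Z_0,\dots,Z_J=Z'$, with $J=\lceil t\rceil$, such that $\dd(\Phi_{t/J}Z_i,Z_{i+1})\le R$. By \eqref{gram} and $J$ applications of Lemma \ref{prop}, for $|\zeta|,|\zeta'|\le10$,
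\begin{equation}\label{nochain}
|\la S(t)\phi_Z,\phi_{Z'}\ra|\lesssim tR^{-K}\quad\text{if no $R$-chain joins $Z$ to $Z'$.}
\end{equation}

\begin{lemma}\label{shadow}
Fix $x,y\in M$. Suppose that $Z,Z'\in\operatorname{supp}\alpha_+$ are based within $\sqrt h$ of $y$ and $x$ respectively, and are joined by an $R$-chain. Then
\[
\dd(Z,\dot\gamma(0))+\dd(Z',\dot\gamma(t))\lesssim t^2R,
\]
where $\gamma:[0,t]\to\{r\ge2\}$ is a geodesic from $y$ to $x$ that depends only on $x,y,t$.
\end{lemma}

\begin{proof}
Let $\mathcal C=\{v\in T_yM:dr(v)>-|v|/2\}$. Along a unit speed geodesic in the end, $\ddot r\ge a(1-\dot r^2)-Ch^{1/2}$. If $\dot\gamma(0)\in\mathcal C$, it follows that
\[
r(\gamma(l))=r(y)+l+O(1),\qquad0\le l\le h^{-1/4}.
\]
For large $R_0$, these geodesics stay far inside the negatively curved region.

At most one of them ends at $x$. Indeed, the part of such a geodesic beyond $\gamma(l)$ projects radially to a curve of length $O(1)$ in $Y_{r(y)+l-C}$. So $\gamma(l)$ lies within $O(1)$ of the projection of $x$ to that level. Two such geodesics, parametrized proportionally, therefore stay within a distance independent of $R_0$. For large $R_0$ this distance is below the injectivity radius. Its square is then convex and vanishes at both ends, so the geodesics coincide.

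For existence, put $\epsilon=Rh^{1/2}$, and move $Z,Z'$ by parallel transport to $y,x$. The chain gives a path from $y$ to $x$ made of $J$ geodesic arcs, with jumps of size $O(\epsilon)$ in position and velocity. Bridge the jumps by short segments, and lift the path by $\exp_y$ as long as the lift stays in $\mathcal C$.

In the pulled-back metric, $\varrho=|v|$ satisfies $0\le\operatorname{Hess}\varrho\lesssim1+1/\varrho$. Consider the angle between the velocity and $\nabla\varrho$. It is zero on the first arc, does not increase along the others, and changes by $O(\epsilon)$ at each jump. Hence it is $O(t\epsilon)$, and so is the total change in speed. As $\exp_y$ does not decrease lengths, $v/|v|$ moves by $O(t^2\epsilon)$. The lift thus stays in $\mathcal C$ up to its endpoint $v_*$. The geodesic $\gamma(l)=\exp_y(lv_*/t)$ has the required property.
\end{proof}

\subsection{Decay along a geodesic}
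We begin with a model problem on $\R^n$. Write $v=(v_1,v')$ and $\varrho=|v'|$, and let $A=\frac1{2i}(v'\cdot\nabla_{v'}+\nabla_{v'}\cdot v')$. Norms are those of $L^2(\R^n)$.

\begin{lemma}\label{model}
Let $V(t,v)$ be smooth and real, with $V=\partial_\varrho V=0$ at $\varrho=0$ and $-\partial_\varrho^2V\sim1$. Let $w$ be smooth and compactly supported in $v$, with $i\partial_tw=(-\frac12\Delta_v+V)w+F$. Then
\[
\|\la A\ra^{-1}w(t)\|^2\lesssim e^{-ct}\|\la A\ra w(0)\|^2+\int_0^t\|F\|\,\|\la A\ra w\|\,dt' .
\]
The constants depend only on $n$ and the bounds for $-\partial_\varrho^2V$.
\end{lemma}

\begin{proof}
Let $\mathsf H=-\frac12\Delta_v+V$. Then $i[\mathsf H,A]=\sum_jC_j^*C_j$, where $C_1=(-\varrho\partial_\varrho V)^{1/2}\sim\varrho$ and $C_j=-i\partial_j$ for $j\ge2$. We have $C_jA=(A+b_j)C_j$, with $b_1=i\varrho\partial_\varrho\log C_1$ and $b_j=-i$ for $j\ge2$. All the $b_j$ are bounded.

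Let $R_\mu=(A-i\mu)^{-1}$ for $|\mu|\ge\Lambda$, where $\Lambda$ is a large constant. Being a Laplace transform of dilations, $R_\mu$ preserves $\{w\in H^2:\varrho^2w\in L^2\}$, which justifies the commutations below. In particular
\begin{equation}\label{CR}
C_jR_\mu=(A+b_j-i\mu)^{-1}C_j=\big(1+O(|\mu|^{-1})\big)R_\mu C_j .
\end{equation}

We use the decreasing weight $f(\xi)=\exp(-\frac12\operatorname{arsinh}(\xi/\Lambda))$, for which
\[
f_1(\xi)^2:=-f'(\xi)=\frac{f(\xi)}{2\sqrt{\Lambda^2+\xi^2}}\gtrsim\Lambda^{-1}\la\xi/\Lambda\ra^{-3/2}.
\]
Both $f$ and $f_1$ are holomorphic off the cuts $\pm i[\Lambda,\infty)$. Cauchy's formula gives
\[
f(A)=1+\int_{|\mu|>\Lambda}\Big(R_\mu+\frac1{i\mu}\Big)\omega(\mu)\,d\mu,\qquad f_1(A)=\int_{|\mu|>\Lambda}R_\mu\,\omega_1(\mu)\,d\mu ,
\]
where $|\omega|\lesssim|\mu/\Lambda|^{1/2}$, and $\omega_1$ is locally integrable and $O(|\mu|^{-1/4})$ at infinity. By \eqref{CR},
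\[
\la i[\mathsf H,R_\mu]w,w\ra=-\sum_j\la C_jR_\mu w,C_jR_{-\mu}w\ra=-\sum_j\Big(\la R_\mu^2C_jw,C_jw\ra+O(|\mu|^{-1})\|R_\mu C_jw\|^2\Big).
\]
Integrate against $\omega$. The main terms give $\sum_j\la f'(A)C_jw,C_jw\ra$. The errors are controlled by
\[
\int_{|\mu|>\Lambda}\frac{|\omega(\mu)|\,d\mu}{|\mu|(\xi^2+\mu^2)}\lesssim\Lambda^{-2}\la\xi/\Lambda\ra^{-3/2}\lesssim\Lambda^{-1}f_1(\xi)^2 .
\]
Fixing $\Lambda$ large, we get $\la i[\mathsf H,f(A)]w,w\ra\le-\frac12\sum_j\|f_1(A)C_jw\|^2$.

Next, $\|R_\mu f_1(A)^{-1}\|\lesssim1$. So \eqref{CR} and the formula for $f_1(A)$ give $\|C_jf_1(A)w\|\lesssim\|f_1(A)C_jw\|$. Also $\sum C_j^*C_j\gtrsim-\Delta_{v'}+\varrho^2\gtrsim\la A\ra$ as forms, and $\la\xi\ra f_1^2\sim f$. Altogether,
\[
\frac d{dt}\la f(A)w,w\ra\le-c\la f(A)w,w\ra+2\|F\|\,\|f(A)w\| .
\]
The lemma follows, since $\la\xi\ra^{-1/2}\lesssim f\lesssim\la\xi\ra^{1/2}$.
\end{proof}

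\begin{lemma}\label{coef}
Let $\gamma:[0,t]\to\{r\ge2\}$ be a geodesic of speed $\nu\in[\frac1{10},10]$. Suppose that $\dd(Z,\dot\gamma(0))$ and $\dd(Z',\dot\gamma(t))$ are at most $R_*$, where $1\le R_*\le T^C$. If $c_0$ is small, then
\[
|\la S(t)\phi_Z,\phi_{Z'}\ra|\lesssim R_*^4\,(e^{-ct}+h^{1/8}).
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and let $u(t')=S(t')\phi_Z$ for $0\le t'\le t$. Iterate Lemma \ref{prop} with $R=h^{-\eta}$. The displacement is at most $e^{Ct}h^{-\eta}$, which is below $h^{-2\eta}$ if $c_0$ is small. Thus $u(t')=W^*1_EWu(t')+O_{L^2}(h^K)$, where $E$ is the $\dd$-ball of radius $h^{-2\eta}$ about $\dot\gamma(t')$. Applying $\Delta^2$ to the remainder gives a function of norm $O(h^{-C})$. By interpolation, the remainder is also $O(h^K)$ in $H^2$.

Take Fermi coordinates $(x_1,x')$ for $\hat g=h^{-1}\tilde g$ along $\gamma$. Within distance $h^{-3\eta}$ of $\gamma$, \eqref{ricci} gives $\hat g=I+O_{C^3}(h^{1-C\eta})$. Write
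\[
u=h^{-n/4}\exp\Big(\frac{i\nu x_1}{\sqrt h}-\frac{i\nu^2t'}{2h}\Big)w(t',v),\qquad v=\Big(x_1-\frac{\nu t'}{\sqrt h},\,x'\Big),
\]
and cut $w$ off smoothly at $|v|\sim h^{-3\eta}$. In this frame, a packet within $\dd$-distance $R\in[1,h^{-2\eta}]$ of $\dot\gamma(t')$ is supported in $|v|\lesssim R$, and its derivatives of order $j\le2$ are $O(R^j)$. Hence $\|w\|_{H^2}+\|Aw\|\lesssim h^{-C\eta}$, and the cutoff costs only $O(h^K)$.

Since $\hat g^{11}-1=1-\hat g_{11}+O(h^{2-C\eta})$, substitution in the Schr\"odinger equation gives
\[
i\partial_{t'}w=-\tfrac12\Delta_vw+Vw+O_{L^2}(h^{1/2-C\eta}),\qquad V=-\frac{\nu^2}{2h}(\hat g_{11}-1).
\]
Along a geodesic normal to $\gamma$ we have $\hat g_{11}=|J|^2$, where $J$ is a normal Jacobi field with $|J(0)|=1$ and $J'(0)=0$. The curvature of $\hat g$ is $\sim-h$, so $(|J|^2)''=2|J'|^2-2\sec|J|^2\sim h$ in our tube. Therefore $V$ satisfies the hypotheses of Lemma \ref{model} near the support of $w$. We extend it along rays so that they hold everywhere.

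Now $\|\la A\ra w(0)\|\lesssim R_*^2$, and the same bound holds for the function that represents $\phi_{Z'}$ at time $t$. For small $\eta$, the integral in Lemma \ref{model} is $O(h^{1/4})$. The volume density is $1+O(h^{1/2})$. Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disp}]
The kernel of $Q_+S(t)Q_+$ at $(x,y)$ is at most
\[
Ch^{-n/2}\iint|\la S(t)\phi_Z,\phi_{Z'}\ra|\,dZ\,dZ',
\]
where $Z,Z'\in\operatorname{supp}\alpha_+$ are based within $\sqrt h$ of $y,x$. By Lemma \ref{shadow}, the pairs joined by an $R$-chain have measure $O((t^2R)^{2n})$. We split the integral into three parts.
\begin{itemize}
\item Pairs joined by an $N^{n+8}$-chain contribute $T^C(e^{-cT}+h^{1/8})$, by Lemma \ref{coef}.
\item Pairs joined by a $2R$-chain but by no $R$-chain contribute $(t^2R)^{2n}tR^{-K}$, by \eqref{nochain}. We sum this over dyadic $R\ge N^{n+8}$.
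\item Pairs joined by no chain with $R\sim h^{-1/10}$ contribute $O(h^K)$, as the total measure is $O(h^{-n})$.
\end{itemize}
Hence $\|Q_+S(t)Q_+\|_{L^1\to L^\infty}\lesssim h^{-n/2}T^{-K}$ for $T/10\le t\le10T$. For all $t$ this norm is $O(h^{-3n/2})$.

We pass to the wave group by subordination, as in \cite{MS}. Fourier inversion gives
\[
e^{-itP}\beta^2(hP)=\int e^{-it'hP^2/2}\omega(t')\,dt',\qquad\omega(t')=\frac1{4\pi h}\int_0^\infty e^{i(t'\xi/2-t\sqrt\xi)/h}\beta^2(\sqrt\xi)\,d\xi .
\]
The operator $e^{-it'hP^2/2}$ is a unimodular multiple of $S(t')$. Let $|t-T|\le1$. Stationary phase gives $|\omega|\lesssim(hT)^{-1/2}$. Outside $[T/10,10T]$, integration by parts gives $|\omega|\lesssim h^K(T+|t'|)^{-K}$. This proves the estimate for $Q_+$ and negative times. The other cases follow by taking adjoints and complex conjugates, since conjugation exchanges $Q_+$ and $Q_-$.
\end{proof}

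\section{Homogeneous Strichartz estimates}

\subsection{Unit time estimates and comparison of metrics}
We return to the metric $g$. Put $B=\beta(hP)$ and $B_1=\beta_1(hP)$. The standard heat kernel bound gives $\|(1-h^2\Delta)^{-\mu/2}\|_{L^2\to L^\infty}\lesssim h^{-n/2}$ for $\mu>n/2$ and $h\le1$, for both $g$ and $\tilde g$.

We use the theorem of Chen and Smith \cite[Theorems 1.1 and 2.3]{CS}. It states that the Strichartz estimates for $\partial_t^2-\Delta$ hold on bounded time intervals, for $\frac2q=(n-1)(\frac12-\frac1p)$, $q\ge2$, $p<\infty$ and data in $H^s\times H^{s-1}$, when the curvature is bounded. As they note, finite propagation speed extends this to noncompact manifolds of uniform local geometry. Here harmonic coordinates of uniform size exist, by Lemma \ref{geom} and the curvature bound. Since $P-\sqrt{-\Delta}$ is bounded, Duhamel's formula transfers the estimate to $P$. The inequalities of H\"older and Bernstein then give, for all $(q,p)$ in Theorem \ref{main},
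\begin{equation}\label{unit}
\|e^{\pm itP}B_1f\|_{L^q([0,1];L^p)}\lesssim h^{-s}\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{mult}
\begin{itemize}
\item[(a)] For $\varphi\in C_c^\infty(\R)$, in the $L^2$ operator norms,
\[
\|\varphi(h^2P^2)-\varphi(h^2\tilde P^2)\|\lesssim hN^{-2},\qquad\|W\varphi(h^2P^2)-\varphi(|\zeta|^2)W\|\lesssim h^{1/2}.
\]
\item[(b)] $B_1=\Psi+O(h^K)$ as a map $L^2\to L^2\cap L^\infty$, where $\Psi$ is uniformly bounded on every $L^p$ and has kernel supported in $\{d\le1\}$. Likewise $\tilde B_1=\tilde\Psi+O(h^K)$.
\item[(c)] On every $L^p$, $1\le p\le\infty$, we have $\|Q_\bullet\|\lesssim1$ and $\|Q_\bullet-\tilde Q_\bullet\|\lesssim h^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Helffer--Sj\"ostrand formula it suffices to treat resolvents at bounded $\xi\notin\R$, allowing a factor $|\operatorname{Im}\xi|^{-2}$. The weak forms of the two resolvent equations have coefficients that differ by $O(hN^{-2})$. This gives the first bound.

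For the second, let $(h^2P^2-\xi)u=f$ and $\chi_h=\chi(h^{-1/2}v)$. In normal coordinates at $z$, Rauch comparison gives $g=I+O(h)$ on the support of $\chi_h$. The weak equation implies
\[
\big\|\la hD_v\ra^{-1}\big[(-h^2\Delta_v-\xi)(\chi_hu)-\chi_hf\big]\big\|_{L^2}\lesssim h^{1/2}\big\||u|+|h\nabla u|+|f|\big\|_{L^2(B(z,\sqrt h))}.
\]
Take Fourier transforms, divide by $|\zeta|^2-\xi$, and integrate the square in $z$.

(b) Write $B_1=\varphi(h\sqrt{-\Delta})$, with $\varphi$ even and bounded in $C_c^\infty$ as $h\to0$. Split $\varphi=\sum_{j\ge0}\varphi_j$ into even pieces with $\operatorname{supp}\hat\varphi_j\subset[-2^j,2^j]$ and $|\varphi_j|\lesssim2^{-jK}\la\xi\ra^{-K}$. The kernel of the $j$-th piece is $O(2^{-jK}h^{-n})$ and is supported in $\{d\le2^jh\}$. Let $\Psi$ be the sum over $2^jh\le1$.

(c) Put $v_x=\exp_z^{-1}x$, and let $\check\alpha_\bullet$ be the inverse Fourier transform in $\zeta$, which is uniformly Schwartz. The kernel of $Q_\bullet$ is
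\[
h^{-3n/2}\int_M(1+O(h))\,\chi(h^{-1/2}v_x)\chi(h^{-1/2}v_y)\,\check\alpha_\bullet\Big(z,\frac{v_x-v_y}h\Big)dz .
\]
It is $O(h^{-n}\la d(x,y)/h\ra^{-K})$ and is supported in $\{d\le2\sqrt h\}$. By \eqref{ricci}, passing to $\tilde g$ changes $v_x$ and $v_y$ by $O(h^{3/2})$. Both bounds now follow from Schur's test.
\end{proof}

\subsection{Logarithmic time intervals}

\begin{proposition}\label{log}
If $h$ is small and $|I|\le\log(1/h)$, then $\|e^{\pm itP}Bf\|_{L^q(I;L^p)}\lesssim h^{-s}\|f\|_{L^2}$.
\end{proposition}

\begin{proof}
We may assume $|I|\le\frac12c_0\log(1/h)$. Let $u=e^{itP}Bf$ and $Q=Q_0+Q_++Q_-=W^*\alpha(|\zeta|)W$. By Lemma \ref{mult}, the operator $(1-Q)\Psi$ is $O(h^{1/2})$ on $L^2$ and $O(1)$ on $L^\infty$. As $u=B_1u$, interpolation gives
\[
\|(1-Q)u\|_{L^p}\lesssim h^{1/p}\|u\|_{L^p}+h\|f\|_{L^2}.
\]
So it is enough to estimate each $Q_\bullet u$.

\emph{The term $Q_0u$.} It involves only the values of $u$ on $\{r\le R_0+1\}$. Let $\Omega'=\{r\le R_0+3\}$ and $t'\in[j,j+1]$. By finite propagation speed, the values of $\Psi u$ on $[j,j+1]\times\{r\le R_0+1\}$ depend only on the data in $\Omega'$ at time $t'$. By Lemma \ref{mult}(b) and \eqref{unit},
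\[
\|Q_0u\|_{L^q([j,j+1];L^p)}\lesssim h^{-s}\big\||u(t')|+|h\partial_tu(t')|\big\|_{L^2(\Omega')}+h\|f\|_{L^2}.
\]
Square, average in $t'$ and sum in $j$. Corollary \ref{smooth} gives the desired bound.

\emph{The terms $Q_\pm u$.} Regard $U=e^{itP}B$ and $\tilde U=e^{it\tilde P}\tilde B$ as maps $L^2\to L^q([0,1];L^p)$. Choose a real $\varphi\in C_c^\infty$ equal to the square root on $[\frac1{16},36]$. Put $\Pi=h^{-1}\varphi(h^2P^2)$ and $\tilde\Pi=h^{-1}\varphi(h^2\tilde P^2)$. Then $\|\Pi-\tilde\Pi\|\lesssim N^{-2}$. Duhamel's formula and \eqref{unit} give $\|B_1\tilde U-U\|\lesssim h^{-s}N^{-2}$.

By interpolation, $\Psi-\tilde\Psi$ is $O(h^{2/p})$ on $L^p$. Hence $\|\tilde U-B_1\tilde U\|\lesssim h^{2/p}\|\tilde U\|+h$. Absorbing the term with $\|\tilde U\|$, we obtain
\begin{equation}\label{close}
\|U-\tilde U\|\lesssim h^{-s}N^{-2},\qquad\|e^{\pm iT\Pi}-e^{\pm iT\tilde\Pi}\|_{L^2\to L^2}\lesssim TN^{-2}.
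\end{equation}

Now use the $TT^*$ argument, cutting $I$ into unit intervals. The block with indices $j,j'$ is
\[
Q_\pm Ue^{i(j-j')\Pi}U^*Q_\pm:\ L^{q'}L^{p'}\to L^qL^p .
\]
Its norm is always $O(h^{-2s})$. When $T=|j-j'|$ is large, we use the metric $\tilde g$ that belongs to this value of $T$. Replace each factor by its counterpart for $\tilde g$. By \eqref{close} and Lemma \ref{mult}(c), this costs $h^{-2s}TN^{-2}=h^{-2s}T^{-3}$. The change of volume form in the adjoint is $O(h)$ and is harmless.

Interpolating Proposition \ref{disp} with the $L^2$ bound shows that the new block has norm
\[
O\big(h^{-(n+1)(\frac12-\frac1p)}T^{-3}\big)=O(h^{-2s}T^{-3}).
\]
So every block is $O(h^{-2s}\la j-j'\ra^{-3})$. Young's inequality sums the blocks, because $q'\le q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We must show that $u=e^{\pm itP}f$ satisfies $\|u\|_{L^qL^p}\lesssim\|Pf\|_{H^{s-1}}$. We start with a crude bound. If $\varphi$ is even and $\operatorname{supp}\hat\varphi\subset[-T,T]$, with $T\ge1$, then
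\begin{equation}\label{crude}
\|\varphi(P)v\|_{L^p}\lesssim e^{CT}\sup_\xi\la\xi\ra^{n+1}|\varphi(\xi)|\ \|v\|_X .
\end{equation}
Indeed, the kernel is supported in $\{d\le T\}$ and is bounded by a multiple of this supremum. So it suffices to estimate $x\mapsto\int_{B(x,T)}|v|^2$ in $L^{p/2}$. Both the volume of $B(x,T)$ and the area of $Y_r\cap B(x,T)$ are $O(e^{CT})$. Schur's test bounds the contribution of $Y_r$ by $e^{CT}\|v\|_{L^{p_0}(Y_r)}^2$, and we integrate in $r$. The contribution of $\Omega$ is $O(e^{CT}\|v\|_{L^2(\Omega)}^2)$.

Fix an even Schwartz function $\psi_0$, positive on $[-2,2]$, with $\operatorname{supp}\hat\psi_0\subset[-1,1]$. Fix also a large $\lambda_0$.

\emph{Low frequencies.} Suppose $f$ has spectrum in $[0,\lambda_0]$. Write $u=\psi_0(P/\lambda_0)v$. Applying \eqref{crude} and Corollary \ref{smooth} to $v$ and $\partial_tv$ gives $\|u\|_{L^2L^p}+\|\partial_tu\|_{L^2L^p}\lesssim\|Pf\|_{L^2}$. Sobolev embedding in $t$ covers all $q\ge2$.

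\emph{One high frequency.} Suppose $f$ has spectrum in $[\lambda,2\lambda]$, with $\lambda\ge\lambda_0$. Let $\psi(\xi)=\xi^2\psi_0(\xi)$, write $u=\psi(P/\lambda)v_0$, and put $v_1=\lambda^{-1}\partial_tv_0$. Both $v_0$ and $v_1$ are half-waves of norm $O(\|f\|_{L^2})$, so both split as in \eqref{split}. For $t,t'$ in an interval $I$ of length $\log\lambda$,
\[
u(t)=\psi(P/\lambda)\cos((t-t')P)\,v_0(t')+\frac{\psi(P/\lambda)}{P/\lambda}\sin((t-t')P)\,v_1(t').
\]
By \eqref{crude}, the two operators on the right map $X$ to $L^q(I;L^p)$ with norm $O(\lambda^C)$. They also map $L^2$ to $L^q(I;L^p)$ with norm $O(\lambda^s)$. To see this, apply Proposition \ref{log} at each dyadic frequency $\nu\ge\lambda_0$, and Bernstein's inequality below $\lambda_0$. The resulting bound is
\[
\lambda^{-1}(\log\lambda)^{1/2}+\sum_\nu\min\Big\{\frac\nu\lambda,\Big(\frac\lambda\nu\Big)^K\Big\}\,\nu^s\Big(1+\frac{\log\lambda}{\log\nu}\Big)^{1/2}\lesssim\lambda^s .
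\]
Averaging over $t'\in I$, we get
\[
\|u\|_{L^q(I;L^p)}^2\lesssim\frac1{\log\lambda}\sum_{i=0,1}\int_I\big(\lambda^{2s}\|v_i^\sharp\|_{L^2}^2+\lambda^{2C}\|v_i^\flat\|_X^2\big)\,dt' .
\]
Sum over a partition of $\R$ into such intervals, using $q\ge2$ and \eqref{split} with $K\ge C$. The logarithms cancel, and
\begin{equation}\label{dyadic}
\|u\|_{L^q(\R;L^p)}\lesssim\lambda^s\|f\|_{L^2}.
\end{equation}

\emph{Summation.} Stein's Littlewood--Paley inequality for the heat semigroup \cite{St} needs no doubling property. Since $M$ has no nonzero $L^2$ harmonic functions, it gives
\[
\|v\|_{L^p}\lesssim\Big\|\Big(\int_0^\infty|\theta\Delta e^{\theta\Delta}v|^2\frac{d\theta}\theta\Big)^{1/2}\Big\|_{L^p}.
\]
Let $f$ have spectrum in $[\lambda_0,\infty)$, with dyadic pieces $f_\lambda$. By Minkowski's inequality, \eqref{dyadic} and Schur's test,
\[
\|u\|_{L^qL^p}^2\lesssim\int_0^\infty\Big(\sum_\lambda\min\{\theta\lambda^2,(\theta\lambda^2)^{-1}\}\,\lambda^s\|f_\lambda\|_{L^2}\Big)^2\frac{d\theta}\theta\lesssim\sum_\lambda\lambda^{2s}\|f_\lambda\|_{L^2}^2 .
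\]
This completes the proof. \qed

\section{Inhomogeneous estimates and global existence}

\begin{proof}[Proof of Theorem \ref{inh}]
By Theorem \ref{main}, the maps
\[
e^{\pm itP}P^{-1}(1-\Delta)^{(1-s)/2}:L^2\to L^qL^p,\qquad e^{\pm itP}(1-\Delta)^{-\tilde s/2}:L^2\to L^{\tilde q}L^{\tilde p}
\]
are bounded. Compose the first with the adjoint of the second. This bounds the Duhamel integral taken over all times. Since $\tilde q'<q$, the Christ--Kiselev lemma \cite{CK} gives the same bound for the retarded integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gwp}]
Take $q=p=\tilde q=\tilde p=\ell+1$. Then $s(q,p)=s\le\frac12$, so $(1-\Delta)^{s-1/2}$ is bounded on $L^{p'}$. Let $\mathcal Mu$ solve \eqref{eq} with $F=F_\ell(u)$. In the norm of $L^{\ell+1}(\R\times M)$, Theorems \ref{main} and \ref{inh} give
\[
\|\mathcal Mu\|\lesssim\|u_0\|_{H^s}+\|u_1\|_{H^{s-1}}+\|u\|^\ell,\qquad\|\mathcal Mu-\mathcal Mv\|\lesssim(\|u\|+\|v\|)^{\ell-1}\|u-v\| .
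\]
For small data, $\mathcal M$ is therefore a contraction on a small ball.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Here $r$ is the distance to a pole, $\rho=\frac{n-1}2$ and $P=\sqrt H$. Let $k_1=\min\{k,(1+r)^{-2}\}$. By Cauchy condensation, $\int rk_1\,dr=\infty$. For a small $\eta>0$, choose a smooth function $V$ supported in $\{r\ge1\}$ with
\[
0\le V(r)\le\eta k_1(2r),\qquad\int_0^\infty rV\,dr=\infty .
\]

\emph{The metric.} Let $\Theta_0=\sinh^\rho r$. Define $\Theta$ by $\Theta''=(\Theta_0''/\Theta_0-V)\Theta$, with $\Theta=\Theta_0$ for $r\le1$. The function $y=\rho\coth r-\Theta'/\Theta$ solves $y'+(2\rho\coth r-y)y=V$. For small $\eta$ it exists for all $r$, and
\[
|y|+|y'|\lesssim\eta\big(k_1(r)+e^{-r/4}\big).
\]
Take $g=dr^2+f^2d\omega^2$ on $\R^n$, where $f=\Theta^{1/\rho}=(1+O(\eta))\sinh r$. Its curvatures $-f''/f$ and $(1-f'^2)/f^2$ equal $-1+O(\eta(k_1+e^{-r/4}))$. This gives the curvature bound, (H1) and (H3).

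The substitution $w=\Theta u$ turns the radial part of $H$ into
\[
-\partial_r^2+V_0-V,\qquad V_0=\rho(\rho-1)\sinh^{-2}r .
\]
This is also the radial part of $H_{\mathbb H^n}-V$. Hyperbolic space satisfies (H1)--(H4), so \eqref{grow}, \eqref{coer} and Hardy's inequality give $H_{\mathbb H^n}\ge c(1+r)^{-2}$. For small $\eta$, (H4) therefore holds for radial functions. It then holds in general, because replacing $u$ by its quadratic mean over spheres does not increase $\la Hu,u\ra$.

\emph{The zero energy solution.} Let $u_*$ be the radial solution of $Hu_*=0$ with $u_*(0)=1$. It is positive by (H4). The function $w=\Theta u_*$ satisfies $w''=(V_0-V)w\le|V_0|w$, so $w=O(r)$. Hence $w'(r)+\int_1^rVw$ converges. Since $w>0$, the integral $\int^\infty Vw$ is finite and $w'$ has a nonnegative limit. That limit is $0$, because $\int rV=\infty$. Thus $w'=o(1)$ and $w=o(r)$.

Let $u_R=\chi(r/R)u_*$, where the cutoff $\chi$ equals $1$ near $0$. Then
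\begin{equation}\label{test}
\|Pu_R\|_{L^2}^2=o(R),\qquad\|P^2u_R\|_{L^2}^2=o(R^{-1}).
\end{equation}

\emph{Failure of the estimate.} Suppose \eqref{false} holds. Fix a nonzero $\phi\in C_c^\infty$ with $\phi\ge0$, and take $u_1=1_{(\tau,2\tau]}(P)\phi$ with $\tau\le1$. For $\frac1{2\tau}\le t\le\frac1\tau$,
\[
\la P^{-1}\sin(tP)u_1,\phi\ra\gtrsim\tau^{-1}\|u_1\|_{L^2}^2 .
\]
So \eqref{false} implies $\|1_{(\tau,2\tau]}(P)\phi\|_{L^2}\lesssim\tau^{3/2}$, a bound that is trivial for $\tau\ge1$. Summing over dyadic $\tau$,
\[
|\la u_R,\phi\ra|\lesssim\sum_\tau\min\big\{\tau^{1/2}\|Pu_R\|_{L^2},\ \tau^{-1/2}\|P^2u_R\|_{L^2}\big\}\lesssim\|Pu_R\|_{L^2}^{1/2}\|P^2u_R\|_{L^2}^{1/2}.
\]
By \eqref{test} the right side tends to $0$. For large $R$ the left side equals $\la u_*,\phi\ra>0$. This contradiction proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{AP} J.-P. Anker and V. Pierfelice, \emph{Wave and Klein--Gordon equations on hyperbolic spaces}, Anal. PDE 7 (2014).
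\bibitem{APV} J.-P. Anker, V. Pierfelice and M. Vallarino, \emph{The wave equation on hyperbolic spaces}, J. Differential Equations 252 (2012).
\bibitem{B} J.-M. Bouclet, \emph{Strichartz estimates on asymptotically hyperbolic manifolds}, Anal. PDE 4 (2011).
\bibitem{Bu} N. Burq, \emph{Semi-classical estimates for the resolvent in nontrapping geometries}, Int. Math. Res. Not. (2002).
\bibitem{BGH} N. Burq, C. Guillarmou and A. Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. 20 (2010).
\bibitem{CH} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II}, Ann. Inst. Fourier 68 (2018).
\bibitem{CS} Y. Chen and H. F. Smith, \emph{Dispersive estimates for the wave equation on Riemannian manifolds of bounded curvature}, Pure Appl. Anal. 1 (2019), 101--148.
\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
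\bibitem{DW1} W. Dai and C. Wang, \emph{Global existence for quasilinear wave equations on hyperbolic space}, arXiv:2607.16063.
\bibitem{DW2} W. Dai and C. Wang, \emph{Strichartz estimates for Klein--Gordon equations on asymptotically hyperbolic manifolds with applications}, arXiv:2610.11827.
\bibitem{He} E. Hebey, \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}, Courant Lecture Notes 5, 1999.
\bibitem{HSTZ} X. Huang, C. D. Sogge, Z. Tao and Z. Zhang, \emph{Lossless Strichartz and spectral projection estimates on unbounded manifolds}, arXiv:2504.07238.
\bibitem{HSS} W. Hunziker, I. M. Sigal and A. Soffer, \emph{Minimal escape velocities}, Comm. Partial Differential Equations 24 (1999).
\bibitem{Kap} V. Kapovitch, \emph{Curvature bounds via Ricci smoothing}, arXiv:math/0405569.
\bibitem{Ka} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966).
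\bibitem{Ku} H. Kumura, \emph{Limiting absorption principle on manifolds having ends with various measure growth rate limits}, arXiv:math/0606125.
\bibitem{MS} D. M\"uller and A. Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE 8 (2015).
\bibitem{Sh} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).
\bibitem{SSWZ} Y. Sire, C. D. Sogge, C. Wang and J. Zhang, \emph{Strichartz estimates and Strauss conjecture on non-trapping asymptotically hyperbolic manifolds}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1910.02510.
\bibitem{SSWZ2} Y. Sire, C. D. Sogge, C. Wang and J. Zhang, \emph{Reversed Strichartz estimates for wave on non-trapping asymptotically hyperbolic manifolds and applications}, arXiv:2108.11596.
\bibitem{Sm} H. F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier 48 (1998).
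\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.
\bibitem{T2} D. Tataru, \emph{Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation}, Amer. J. Math. 122 (2000).
\bibitem{T1} D. Tataru, \emph{Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
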